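\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssec}{\subsection*}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\GQ}{GQ}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\cpr}{cpr}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{Theorem}{Theorem}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}

\begin{document}

\title{Invariant functions on supermatrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Shander described the holomorphic, rational and polynomial invariants
of $\GQ(n)$ acting on $\Q(n)$ and of $\GL(n|n)$ acting on odd matrices.
His description involves $n$ even rational semi-invariants, whose
existence he deduced from Serre's vanishing theorem. We obtain such
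functions by solving an explicit $n\times n$ linear system. This gives a
short proof of the whole description, which uses only linear algebra,
ordinary symmetric functions and the inverse function theorem.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{Problem formulation}
An invariant function of a complex matrix is determined by its
restriction to the diagonal matrices. It is recovered from that
restriction by means of the coefficients of the characteristic
polynomial. We consider two super versions of this fact, for the actions
by conjugation of

1) the queer supergroup $\GQ(n)$ on $\Q(n)$;

2) the supergroup $\GL(n|n)$ on the supermanifold $\Odd(n)$ of odd
matrices.

\noindent
In both cases the traces of powers yield only odd invariants
$\tau_1,\tau_2,\dots$, so a substitute for the characteristic polynomial
has to be found.

\ssec{Related results}
The problem was solved by Shander \cite{Sh1}, \cite{Sh2}. His main
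theorem \cite[4.2, 4.4]{Sh2} says that restriction to a ``diagonal''
$\C^{n|n}$ identifies the invariants on matrices with simple spectrum
with the invariants of $S_n\ltimes\C^{0|n}$, and that it matches rational
functions with rational functions and polynomials with polynomials.
Moreover, every invariant is a function of $\tau_1,\dots,\tau_n$ and of
even rational functions $s_1,\dots,s_n$ that satisfy
\[
\tau_{n+k}=\sum_{r=1}^n s_r\,\tau_{n+k-r},\qquad k=1,\dots,n.
\tag{0.1}
\]
That the $\tau_k$ generate the invariant polynomials on $\Q(n)$ was
proved earlier by A.~Sergeev; see the account in \cite{Sh2}.

The proof in \cite{Sh2}, the only proof of the full theorem known to us,
has four substantial steps.
\begin{itemize}
\item[(a)] Families of matrices are diagonalized, by a normal form theorem
over local superalgebras and by contour integrals (1.3, 4.1).
\item[(b)] Local solutions of (0.1) are glued by Serre's theorem on
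coherent sheaves (4.2). This gives no formula for the $s_r$.
\item[(c)] Successive approximations show that the nonuniqueness of the
$s_r$ does not affect the invariants built from them (3.4).
\item[(d)] Polynomials are treated by a super version of the theorem on
symmetric polynomials and a passage to infinitely many variables
(3.2, 3.3).
\end{itemize}

We keep Shander's setting. The elementary Lemmas 2.1 and 3.1 below are
also his, and we reprove them. Proving injectivity of a restriction map
by a submersion is standard; for Lie superalgebras see
\cite[Proposition 1.1]{Se}. Recovering the $b_i$ from the sums
$\sum w_ib_i^k$ by a Hankel system is Prony's method \cite{P}. Hankel
systems were applied to even supermatrices by Khudaverdian and Voronov
\cite{KV}, and to the center of $U(\mathfrak q_n)$ by Das and Pattanayak
\cite{DP}. In those papers the Hankel matrix consists of even invariants.
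The matrix of (0.1) has odd entries and cannot be inverted.

\ssec{Our result}
We prove Shander's theorem in full, without steps (a)--(d). The idea is
to replace each $\tau_k$ in (0.1) by its derivative $D\tau_k$ along a
constant odd vector field $D$. The new system has an invertible even
matrix, and we \emph{define} the $s_r$ to be its solution.

In terms of eigenvalues, $\tau_{k+1}=\sum\alpha_ia_i^k$ with $a_i$ even
and $\alpha_i$ odd. The Leibniz rule can be written as
\[
D(\alpha a^k)=(D\alpha)\,(a+\eps\alpha)^k,\qquad \eps=Da/D\alpha .
\]
Hence the $s_r$ are, up to sign, the elementary symmetric functions of
the $a_i+\eps_i\alpha_i$. But $a_i\mapsto a_i+\eps_i\alpha_i$ is exactly
the action of $\C^{0|n}$, which leaves invariants unchanged. This
observation replaces (b) and (c). A computation of one differential
replaces (a), and averaging a monomial over $S_n$ replaces (d).

Notation is fixed in \S1. In \S2 we make a computation for $n=1$, and in
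\S3 we treat the diagonal. The theorem is stated and proved in \S4. The
examples and complements of \S5 are not needed for the proof.

\section*{\S1. Background}

\ssec{1.1. Functions}
We work with complex analytic superdomains; see \cite{L}, \cite{Ma}. A
function is a polynomial in the odd coordinates whose coefficients are
holomorphic in the even ones. It is called polynomial, rational or entire
if these coefficients are. We write $\cpr f$ for the restriction of $f$
to the underlying manifold $M_{rd}$. A square matrix of functions is
invertible if and only if its image under $\cpr$ is invertible.

By the inverse function theorem, a submersion $\mu:P\to N$ (a morphism
whose differential is everywhere surjective) is a coordinate projection
in suitable local coordinates. We use two immediate consequences.
\begin{itemize}
\item[(i)] An odd vector field $D$ on $N$ lifts, near any point of $P$, to
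an odd vector field $\hat D$ with $\hat D\mu^*=\mu^*D$.
\item[(ii)] If the image of $\mu$ is dense, then $\mu^*$ is injective.
\end{itemize}

\ssec{1.2. Matrices}
Matrices are multiplied by the usual rule. Below $X,B,C$ are $n\times n$
matrices with even entries, and $\xi,\eta$ are $n\times n$ matrices with
odd entries. The pair $(M,G)$ is one of the following.

1) $M=\Q(n)$ consists of the matrices $A=X+\xi$, and $G=\GQ(n)$ of the
invertible ones. Put $\qtr A=\tr\xi$ and $\tau_k=\frac1k\qtr A^k$.

2) $M=\Odd(n)$ consists of the matrices
$A=\left(\begin{smallmatrix}\xi&B\\ C&\eta\end{smallmatrix}\right)$, and
$G=\GL(n|n)$ of the invertible matrices with even diagonal blocks and odd
off-diagonal blocks. Put $\str A=\tr\xi+\tr\eta$ and
$\tau_k=\frac1{2k-1}\str A^{2k-1}$. In this case $X$ denotes $BC$.

A function $F$ is \emph{$G$-invariant} if $F(g^{-1}Ag)=F(A)$ identically
in the even and odd coordinates of $g$ and $A$. The $\tau_k$ are
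$G$-invariant, by the cyclic property of $\qtr$ and $\str$.

\ssec{1.3. The diagonal}
Let $a_1,\dots,a_n$ be the even and $\alpha_1,\dots,\alpha_n$ the odd
coordinates on $\C^{n|n}$. We also write $a$ and $\alpha$ for the diagonal
matrices with these entries. Define $j:\C^{n|n}\to M$ by
\[
j(a,\alpha)=a+\alpha\ \text{ for }\Q(n),\qquad
j(a,\alpha)=\begin{pmatrix}\alpha&a\\ 1&0\end{pmatrix}\ \text{ for }\Odd(n).
\]
The supergroup $W=S_n\ltimes\C^{0|n}$ acts on $\C^{n|n}$ by permutations
of the pairs $(a_i,\alpha_i)$ and by the shifts
$a_i\mapsto a_i+\eps_i\alpha_i$ with odd $\eps_i$. By Taylor's formula,
$f$ is $W$-invariant if and only if it is symmetric and
\[
\alpha_i\,\partial f/\partial a_i=0,\qquad i=1,\dots,n. \tag{1.1}
\]

Let $\tilde\C^n$ be the set of points of $\C^n$ with distinct coordinates,
and let $\Omega\subset\tilde\C^n$ be any nonempty open $S_n$-stable set.
Denote by $T_\Omega$ the part of $\C^{n|n}$ lying over $\Omega$, and by
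$M_\Omega$ the open part of $M$ where the eigenvalues of $\cpr X$ form a
point of $\Omega$. For $\Omega=\tilde\C^n$ we write $\tilde M$ for
$M_\Omega$. The setting of \cite{Sh2} is $\Omega=\tilde\C^n$, or its
subset $a_1\cdots a_n\ne0$ if odd matrices are required to be invertible.

\section*{\S2. A computation in $\Q(1)$ and $\Odd(1)$}

\ssec{2.1}
Let $n=1$, let $J=j(a,\alpha)$, and let $\eps$ be an odd parameter.
Scalars multiply matrices entrywise, so that $1+\eps J$ is a family of
elements of $G$.

\begin{Lemma}
We have $\tau_k(J)=\alpha a^{k-1}$ and
\[
(1+\eps J)\,J\,(1+\eps J)^{-1}=j(a+2a\eps\alpha,\ \alpha).
\]
\end{Lemma}

\begin{proof}
In $\Q(1)$ we have $J^k=a^k+k\alpha a^{k-1}$. In $\Odd(1)$ we have
$J^2=a+\alpha J$, whence $J^{2k+1}=a^kJ+k\alpha a^k$. This gives the first
formula. The left side of the second is $J+(\eps J-J\eps)J$. The last
summand equals $2a\eps\alpha$ in $\Q(1)$ and
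$\left(\begin{smallmatrix}0&2a\eps\alpha\\0&0\end{smallmatrix}\right)$ in
$\Odd(1)$.
\end{proof}

\begin{Corollary}
For any $n$ we have $j^*\tau_k=\sum_i\alpha_ia_i^{k-1}$. If $F$ is a
$G$-invariant function on $M_\Omega$ or on $M$, then $f=j^*F$ is
$W$-invariant.
\end{Corollary}

\begin{proof}
The matrix $j(a,\alpha)$ is a direct sum of $n$ blocks as in the Lemma.
A permutation of the blocks is a conjugation, so $f$ is symmetric.
Conjugating the $i$-th block gives $a_i\alpha_i\,\partial f/\partial a_i=0$.
Since $a_i$ is not a zero divisor, (1.1) follows.
\end{proof}

\section*{\S3. Invariant functions on the diagonal}

In this section $\tau_k$ stands for $\sum_i\alpha_ia_i^{k-1}$.

\ssec{3.1}
Define $e=(e_1,\dots,e_n)$ by
$\prod_i(z-a_i)=z^n-\sum_re_r(a)z^{n-r}$. Let $\check T_\Omega$ be the part
of $\C^{n|n}$ lying over the open set $e(\Omega)$.

\begin{Lemma}
For every symmetric function $f$ on $T_\Omega$ there is a unique function
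$\check f$ on $\check T_\Omega$ such that
$f=\check f(e_1,\dots,e_n,\tau_1,\dots,\tau_n)$. If $f$ is rational, so is
$\check f$.
\end{Lemma}

\begin{proof}
The functions $\tau_1,\dots,\tau_n$ are obtained from
$\alpha_1,\dots,\alpha_n$ by the Vandermonde matrix of $a$, which is
invertible on $\Omega$. So $f$ is uniquely a polynomial in
$\tau_1,\dots,\tau_n$ with coefficients depending on $a$. By uniqueness
the coefficients are symmetric, and they are rational if $f$ is. Since
$e:\Omega\to e(\Omega)$ is a covering with group $S_n$, they are
holomorphic functions of $e(a)$. Symmetric rational functions are rational
in $e(a)$.
\end{proof}

Following \cite{Sh2}, we call $\check f$ \emph{balanced} if $f$ is
$W$-invariant.

\ssec{3.2}
For $K=\{k_1<\dots<k_r\}\subset\{1,2,\dots\}$ put
$\tau_K=\tau_{k_1}\cdots\tau_{k_r}$.

\begin{Lemma}
The $\tau_K$ with $0\le r\le n$ form a basis of the $W$-invariant
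polynomials on $\C^{n|n}$, and $\tau_K=0$ for $r>n$. The coefficient $c_K$
of $\tau_K$ in an invariant polynomial equals the coefficient of the
monomial $\alpha_1a_1^{k_1-1}\cdots\alpha_ra_r^{k_r-1}$.
\end{Lemma}

\begin{proof}
Condition (1.1) says that each monomial of $f$ containing $a_i$ also
contains $\alpha_i$. So the $\tau_K$ are invariant, and any invariant $f$
is a combination of monomials
$\alpha_{i_1}a_{i_1}^{k_1-1}\cdots\alpha_{i_r}a_{i_r}^{k_r-1}$ with
distinct $i_1,\dots,i_r$. Since $\alpha_i^2=0$, the sum of the
$S_n$-translates of such a monomial is
$(n-r)!\,\tau_{k_1}\cdots\tau_{k_r}$. Averaging $f$ over $S_n$ shows that
the $\tau_K$ span. The monomial in the statement occurs in $\tau_K$ with
coefficient $1$ and in no other $\tau_{K'}$. Finally, any product of $n+1$
of the $\alpha_i$ vanishes.
\end{proof}

\section*{\S4. Invariant functions on $\Q(n)$ and $\Odd(n)$}

\ssec{4.1}
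Define $\mu:G\times T_\Omega\to M_\Omega$ by
$\mu(g,a,\alpha)=g^{-1}j(a,\alpha)g$.

\begin{Lemma}
The morphism $\mu$ is a submersion. Its image contains all points of
$(M_\Omega)_{rd}$ with $\det X\ne0$, and is therefore dense.
\end{Lemma}

\begin{proof}
By equivariance it suffices to compute the differential at the points
$(1,a,0)$. Its image is spanned by the directions of $j$ and the
commutators $[j(a,0),Y]$, with $Y$ tangent to $G$. As the $a_i$ are
distinct, every $n\times n$ matrix with zero diagonal is a commutator with
$a$. This settles $\Q(n)$. For $\Odd(n)$,
\[
\left[\begin{pmatrix}0&a\\1&0\end{pmatrix},
\begin{pmatrix}u&\rho\\ \sigma&v\end{pmatrix}\right]=
\begin{pmatrix}a\sigma-\rho&av-ua\\ u-v&\rho-\sigma a\end{pmatrix}.
\]
The lower row can be prescribed arbitrarily. When it vanishes, the upper
row is $([a,\sigma],[a,v])$, an arbitrary pair of matrices with zero
diagonals. The diagonals are supplied by $j$.

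A complex matrix $X$ with simple spectrum is diagonalizable, which gives
the second claim for $\Q(n)$. For $\Odd(n)$, conjugate by $\diag(1,C)$ to
get $\left(\begin{smallmatrix}0&X\\1&0\end{smallmatrix}\right)$, and then
diagonalize $X$ by a matrix $\diag(u,u)$.
\end{proof}

\ssec{4.2}
Put
\[
D=\sum_{i=1}^n\frac{\partial}{\partial\xi_{ii}},\qquad
p_k=D\tau_{k+1}\quad(k\ge0),
\]
and consider the linear system
\[
p_{n+k}=\sum_{r=1}^ns_r\,p_{n+k-r},\qquad k=0,\dots,n-1. \tag{4.1}
\]
The $p_k$ are even polynomials. The part of $\tau_{k+1}$ linear in the odd
coordinates is $\tr(X^k\xi)$ on $\Q(n)$, and
$\tr(X^k\xi)+\tr((CB)^k\eta)$ on $\Odd(n)$. Hence
\[
\cpr p_k=x_1^k+\dots+x_n^k, \tag{4.2}
\]
where $x_1,\dots,x_n$ are the eigenvalues of $\cpr X$. So the matrix
$H=(p_{k+l})_{0\le k,l<n}$ of the system reduces to the Vandermonde matrix
of $x$ times its transpose, and $\cpr\det H=\prod_{i<l}(x_i-x_l)^2$.

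Thus (4.1) has a unique solution $s=(s_1,\dots,s_n)$ on $\tilde M$. By
Cramer's rule, \emph{the $s_r$ are even rational functions with no poles
on $\tilde M$}. By (4.2), $e(x)$ solves the reduced system, so
$\cpr s=e(x)$.

\begin{Lemma}
Near any point of $G\times T_\Omega$ there are odd functions
$\eps_1,\dots,\eps_n$ such that, with $b_i=a_i+\eps_i\alpha_i$,
\[
\mu^*s_r=e_r(b),\qquad \mu^*\tau_k=\sum_i\alpha_ib_i^{k-1}.
\]
\end{Lemma}

\begin{proof}
Since $\tau_{k+1}$ is invariant, $\mu^*\tau_{k+1}=\sum_i\alpha_ia_i^k$.
Apply a local lift $\hat D$ of $D$ to this equality, and put
$w_i=\hat D\alpha_i$:
\[
\mu^*p_k=\sum_i\bigl(w_ia_i^k+ka_i^{k-1}(\hat Da_i)\alpha_i\bigr).
\]
Comparison with (4.2) gives $\sum_i(\cpr w_i)a_i^k=\sum_ia_i^k$ for all
$k\ge0$. The $a_i$ are distinct, so $\cpr w_i=1$, and we may put
$\eps_i=w_i^{-1}\hat Da_i$. Since $\alpha_i^2=0$, we get
\[
\mu^*p_k=\sum_iw_ib_i^k,\qquad \mu^*\tau_{k+1}=\sum_i\alpha_ib_i^k .
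\]
Now $b_i^n=\sum_re_r(b)b_i^{n-r}$. Hence $e(b)$ solves the pullback of
(4.1), whose only solution is $\mu^*s$.
\end{proof}

\ssec{4.3}
We can now prove Shander's theorem, with the $s_r$ given by (4.1).

\begin{Theorem}
$1)$ The functions $s_r$ satisfy $\tau_{n+k}=\sum_rs_r\tau_{n+k-r}$ for all
$k\ge1$.

$2)$ The map $j^*$ is an isomorphism from the algebra of $G$-invariant
functions on $M_\Omega$ onto the algebra of $W$-invariant functions on
$T_\Omega$, and hence onto the algebra of balanced functions. Its inverse
is
\[
f\longmapsto \check f(s_1,\dots,s_n,\tau_1,\dots,\tau_n).
\]

$3)$ The map $j^*$ also identifies the $G$-invariant rational functions,
polynomials and entire functions on $M$ with the $W$-invariant functions
of the same class on $\C^{n|n}$.
\end{Theorem}

\begin{proof}
1) By Lemma 4.2 and the equality $b_i^n=\sum_re_r(b)b_i^{n-r}$, the
relation holds after applying $\mu^*$. By Lemma 4.1, $\mu^*$ is injective.

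2) By Corollary 2.1, $j^*$ sends invariants to invariants. If $F$ is
invariant and $j^*F=0$, then $\mu^*F=0$, so $F=0$.

Let $f$ be $W$-invariant. Since $\cpr s=e(x)$, the function
$F=\check f(s,\tau)$ is defined on all of $M_\Omega$. By Lemma 4.2,
locally $\mu^*F=f(b,\alpha)=f(a,\alpha)$. Thus
\[
F\bigl(g^{-1}j(a,\alpha)g\bigr)=f(a,\alpha)\quad\text{on }G\times T_\Omega.
\tag{4.3}
\]
Taking $g=1$ gives $j^*F=f$. Also, by (4.3), the functions $F(h^{-1}Ah)$
and $F(A)$ of $(h,A)\in G\times M_\Omega$ have the same pullback under
$\mathrm{id}_G\times\mu$. This morphism is a submersion with dense image,
so $F$ is invariant.

3) \emph{Rational functions.} Let $F$ be rational and $G$-invariant. Its
poles form a proper $G_{rd}$-stable algebraic subset of $M_{rd}$. Let
$\Omega$ consist of the $a\in\tilde\C^n$ such that $a_1\cdots a_n\ne0$ and
$j(a,0)$ is not a pole. By Lemma 4.1, $\Omega$ is nonempty and $F$ has no
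poles on $M_\Omega$. So $j^*F$ is a well-defined rational function, and by
2) it is $W$-invariant and determines $F$. Conversely, let $f$ be rational
and $W$-invariant, and apply 2) to the complement of its poles in
$\tilde\C^n$. The extension $\check f(s,\tau)$ is rational because
$\check f$ and the $s_r$ are.

\emph{Polynomials and entire functions.} Injectivity follows from 2),
since $\tilde M$ is dense. By Lemma 3.2, a $W$-invariant polynomial has the
form $\sum c_K\tau_K$, and the same expression defines its invariant
extension to $M$.

For an entire $f$, apply this to each homogeneous component. The $c_K$ are
Taylor coefficients of $f$, so $\sum|c_K|R^{k_1+\dots+k_r}<\infty$ for all
$R>0$. Over a compact subset of $M_{rd}$, let the norm of a function be the
sum of the suprema of the moduli of its coefficients. This norm is
submultiplicative, so $\|\tau_k\|\le R^k$ for some $R$ and all $k$. Hence
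$\sum c_K\tau_K$ converges on $M$ to an invariant extension of $f$.
\end{proof}

The Theorem and Lemma 3.2 give the following.

\begin{Corollary}
In each of the classes above, the algebras of invariants on $\Q(n)$ and on
$\Odd(n)$ are isomorphic. The products $\tau_{k_1}\cdots\tau_{k_r}$ with
$k_1<\dots<k_r$ and $0\le r\le n$ form a basis of the invariant polynomials
on $M$. The defining relations among the $\tau_k$ are anticommutativity
and the vanishing of all products of $n+1$ of them.
\end{Corollary}

\section*{\S5. Examples and complements}

\ssec{5.1. Formulas}
The field $D$ generates the shift $\xi\mapsto\xi+\eps1_n$. So, by
cyclicity, $p_k$ is the even part of $\tr A^k$ on $\Q(n)$, and the trace of
the upper left block of $A^{2k}$ on $\Odd(n)$. For $n=1$ we get $s_1=X$.
On $\Q(2)$ we have $p_k=\tr X^k$ for $k\le2$ and
$p_3=\tr X^3+\tr(X\xi^2)$. With $\Delta=2\tr X^2-(\tr X)^2$ this gives
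(compare \cite[5.2]{Sh2})
\[
s_1=\tr X+\frac{2\tr(X\xi^2)}{\Delta},\qquad
s_2=-\det X-\frac{\tr X\cdot\tr(X\xi^2)}{\Delta}.
\]

\ssec{5.2. The $s_r$ are semi-invariants}
Let $h_1,\dots,h_n$ be any even solution of (0.1) on an open part of
$\tilde M$, possibly depending on parameters. Apply $D$ to these equations
and subtract (4.1). Since $H$ is invertible, each $h_r-s_r$ lies in the
ideal generated by the $\tau_k$. By part 1) of the Theorem,
\[
h_r\equiv s_r\pmod{\tau_1,\dots,\tau_n}. \tag{5.1}
\]
This applies to $h_r=s_r(g^{-1}Ag)$, so the $s_r$ are invariant modulo
$\tau_1,\dots,\tau_n$.

\ssec{5.3. Other solutions of (0.1)}
Any solution may be used in place of $s$, as in \cite[4.5]{Sh2}. Pull all
functions back along a morphism $U\to M_\Omega$, and let $h$ be an even
solution of (0.1) on $U$ with $\cpr h=\cpr s$. For $U$ open in $M_\Omega$
the last condition is automatic by (5.1). We claim that
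$\check f(h,\tau)=\check f(s,\tau)$ for every balanced $\check f$.

Locally write $s=e(a)$ and $h=e(b)$ with $\cpr a=\cpr b$. Define $\alpha$ by
$\tau_k=\sum_i\alpha_ia_i^{k-1}$ for $k\le n$. By part 1) of the Theorem,
this formula then holds for all $k$. The equations for $h$ become
\[
\sum_i\alpha_ia_i^{k-1}\prod_l(a_i-b_l)=0,\qquad k=1,\dots,n.
\]
Inverting the Vandermonde matrix, as in \cite[3.4]{Sh2}, and the factors
with $l\ne i$, we get $\alpha_i(a_i-b_i)=0$. Hence
$\tau_k=\sum_i\alpha_ib_i^{k-1}$, and so $\check f(h,\tau)=f(b,\alpha)$. By
(1.1), $\partial f/\partial a_i$ is divisible by $\alpha_i$. Taylor's
formula now gives $f(b,\alpha)=f(a,\alpha)=\check f(s,\tau)$.

\ssec{5.4. Denominators are necessary}
We recover the remaining assertion of \cite[4.2]{Sh2}: for $n>1$, system
(0.1) has no polynomial solution. Consider the family $X=\diag(x_i)$,
$\xi=\beta E_{12}+\gamma E_{21}$, with odd parameters $\beta,\gamma$. For
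$\Odd(n)$ take $B=X$, $C=1$, $\eta=0$. On this family the $\tau_k$ are
linear in $\beta,\gamma$, and so vanish by the formulas preceding (4.2).
By (5.1), every solution of (0.1) restricts to $s$.

Put $\nu=0$ for $\Q(n)$, $\nu=1$ for $\Odd(n)$, and $y_i=(z-x_i)^{-1}$. By
5.1, $\sum_kp_kz^{-k-1}$ is the even part of $\tr(z-X-z^{\nu/2}\xi)^{-1}$,
namely
\[
\sum_iy_i+z^\nu\beta\gamma\,y_1y_2(y_1-y_2).
\]
Since $(\beta\gamma)^2=0$, this has the form $\sum_iw_i/(z-b_i)$, where
$b_i-x_i$ is the coefficient of $(z-x_i)^{-2}$ in the partial fraction
expansion. Thus $p_k=\sum_iw_ib_i^k$, and
\[
s_1=\sum_ib_i=\sum_ix_i+\frac{x_1^\nu+x_2^\nu}{x_1-x_2}\,\beta\gamma ,
\]
which is not a polynomial.

\section*{\S6. Conclusion}

The even eigenvalues of a generic matrix in $\Q(n)$ or $\Odd(n)$ are
defined only up to the shifts $a_i\mapsto a_i+\eps_i\alpha_i$. For this
reason local choices had to be compared and glued in \cite{Sh2}. The
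vector field $D$ singles out one choice up to order, namely the roots of
$z^n-\sum_rs_rz^{n-r}$. With this polynomial in the role of the
characteristic polynomial, invariants extend from the diagonal as they do
for ordinary matrices.

\end{document}
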